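\documentclass[twocolumn,amsmath,amssymb,aps,pre]{revtex4}
\usepackage{bm}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp threshold and critical exponents for Bell violation in uniform random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that uniform random graphs with $n$ vertices and $Rn$ edges undergo a Bell violation transition at $R=1/2$. We first solve the degree statistic that was reported to violate Bell's inequalities for $R<2$. At every fixed geodesic distance its limit is that of independent Poisson variables, and it can be made positive at every $R$, so it does not detect quantum correlations. We then study a valid Wigner-d'Espagnat inequality on the same ensemble, whose measurement settings are the vertices. Its maximal quantum violation is $o(n)$ for $R\le1/2$. For every $R>1/2$ it is of order $n\min(\eps^3,\eps^{1/2})$, where $\eps=2R-1$, and a single pair of entangled qubits attains this order. Near the transition the classical bound scales as $\eps^3n$ and the quantum bound as $\eps^4n$, so their ratio diverges. No Wigner-type inequality with bounded coefficients on the edges has a lower threshold or a faster onset.
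\end{abstract}

\maketitle

Whether the correlations of entangled particles admit a classical explanation is a question that goes back to Einstein, Podolsky and Rosen~\cite{epr}. Bell turned it into inequalities obeyed by every local hidden variable model~\cite{bell}, which Wigner and d'Espagnat recast in terms of joint probabilities~\cite{wigner}. Their violation is now an experimental fact~\cite{exp}. Recently Kleftogiannis and Amanatidis asked how such inequalities behave in random graphs~\cite{ka}. They reported from simulations that the degrees of vertex pairs violate them in sparse graphs, at all the geodesic distances examined, and that the effect disappears in denser graphs. Here we determine their statistic exactly, and then find the densities at which a valid Bell inequality on the same graphs is violated.

We consider the uniform random graph $G=G(n,m)$ with $n$ vertices and $m$ edges. We write $R=m/n$, $d=2R=1+\eps$ for the mean degree, and $d(i)$ for the degree of vertex $i$. A statement holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. The quantity studied in Ref.~\cite{ka} is
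\begin{equation}
B(a,b,c)=P(a,b)-P(a,c)-P(c,b),
\end{equation}
where $P(a,b)$ is the fraction of vertex pairs with degrees $a$ and $b$. If $n_k$ vertices have degree $k$ and $a,b,c$ are distinct, then counting ordered pairs gives $n(n-1)B=n_an_b-n_c(n_a+n_b)$ in any graph. For fixed $R$, the empirical distribution of the neighborhoods of any fixed radius converges in probability to that of a Galton-Watson tree with Poisson($d$) offspring~\cite{hofstad}. In particular $n_k/n\to p_k=e^{-d}d^k/k!$, and
\begin{equation}
B(a,b,c)\to p_ap_b-p_c(p_a+p_b).
\label{product}
\end{equation}
For any $R,a,b$ this is positive once $c$ is large. For the triple $(k,k+1,k+2)$ it is positive exactly when $(k+1)(k+2)>d^2+(k+1)d$, that is, when
\begin{equation}
R<R_k=\tfrac14\left(\sqrt{5k^2+14k+9}-k-1\right).
\end{equation}
The value $R_k$ appears in Ref.~\cite{ka} under an independence assumption made for large $R$. We see that it is exact at all densities. Since $R_k$ is unbounded, nothing special happens at $R=2$. For example, $B(9,10,11)$ has a positive limit at $R=3$.

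Fixing the geodesic distance $g\ge1$ only shifts the degrees. In the limiting tree, a root of degree $a$ has on average $ad^{g-1}$ descendants at distance $g$, each of degree $b$ with probability $p_{b-1}$. The number of vertices at distance $g$ from a given vertex of $G$ has a bounded second moment, so these averages pass to the limit. Hence the number of ordered pairs at distance $g$ with degrees $a,b$, divided by $n$, tends to $ap_ad^{g-1}p_{b-1}=d^gp_{a-1}p_{b-1}$. Thus Eq.~(\ref{product}) holds for every fixed $g$, with $p_k$ replaced by $p_{k-1}$. The limit of the boson model of Ref.~\cite{ka} is also Eq.~(\ref{product}), with $p_k=R^k/(1+R)^{k+1}$. In all these cases $B>0$ is produced by independent variables. This is possible because $a,b,c$ label outcomes of one measurement, whereas in Wigner's argument they label three different measurements.

To obtain a Bell test we let the vertices label the measurements. Alice is given a vertex $i$ and returns $X_i=\pm1$, while Bob is given a vertex $j$ and returns $Y_j=\pm1$. They should agree on equal vertices and disagree on adjacent ones. We define
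\begin{equation}
L=\frac12\sum_{(i,j)}\left[P(X_i=Y_j)+P(X_j\ne Y_j)\right],
\label{L}
\end{equation}
where the sum runs over the $2m$ ordered pairs of adjacent vertices. Then $L/2m$ is the probability of failing a randomly chosen one of these conditions. Let $F$ be the frustration of the graph, the least number of edges with equal signs at their ends over all assignments of signs to the vertices. For deterministic outcomes $x_i,y_j$, the event $x_i=x_j$ requires $x_i=y_j$ or $x_j\ne y_j$. Summing over $(i,j)$ and averaging over the hidden variable gives
\begin{equation}
L\ge F
\label{bell}
\end{equation}
for every local model, with equality when both parties use an optimal assignment. The hidden variable may include the entire graph, so no classical graph statistic can violate Eq.~(\ref{bell}). For a triangle with perfect agreement on equal settings, relabeling the outcomes of one setting turns it into the symmetrized Wigner-d'Espagnat inequality. For an odd ring it is a form of the chained inequality and the odd cycle game~\cite{chain,chtw}. Such inequalities on general graphs are discussed in Ref.~\cite{gnacinski}.

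Let $Q$ be the infimum of $L$ over all quantum states and measurements, so that $\Delta=F-Q$ is the maximal violation. Suppose in particular that the parties share one singlet, both measure setting $i$ along a unit vector $\bm s_i\in\mathbb R^3$, and Bob reverses his outcome. Then $\langle X_iY_j\rangle=\bm s_i\cdot\bm s_j$, and the best value of $L$ is
\begin{equation}
q=\min_{\bm s}\sum_{ij\in E}\frac{1+\bm s_i\cdot\bm s_j}{2},
\end{equation}
where $E$ is the edge set. Let $r$ be the cycle rank, the number of edges outside a spanning forest. Collinear vectors give $q\le F$, alternating signs on a spanning forest give $F\le r$, and random signs give $F\le m/2$. Adding an edge increases each of $Q,q,F,r$ by an amount between $0$ and $2$, and $q,F,r$ are additive over components.

We prove three statements. First, for fixed $R\le1/2$ we have $\Delta=o(n)$ w.h.p., and for $0<R<1/2$
\begin{equation}
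P(\Delta>0)\to1-e^{R}\left(\frac{1-2R}{1+2R}\right)^{1/4}.
\label{sub}
\end{equation}
Second, there are absolute constants $c_1,c_2>0$ such that for every fixed $R>1/2$, w.h.p.
\begin{equation}
c_1\le\frac{F-q}{n\min(\eps^3,\sqrt\eps)}\le\frac{\Delta}{n\min(\eps^3,\sqrt\eps)}\le c_2 .
\label{main}
\end{equation}
Third, there is $\eps_0>0$ with the following property. If $\eps\in(0,\eps_0]$ is fixed, or if $\eps\to0^+$ with $\eps^3n\to\infty$, then the largest component $H$ satisfies w.h.p.
\begin{align}
0.12\,\eps^3n&\le F(H)\le r(H)\le0.7\,\eps^3n,\label{critF}\\
0.003\,\eps^4n&\le Q(H)\le q(H)\le10\,\eps^4n.\label{critQ}
\end{align}

Quantum values of random games have previously been determined for dense instances and for regular ones~\cite{ambainis,mop}. For $G(n,m)$ at large $R$, a gap between classical and unrestricted quantum strategies can be read off from results on the maximum cut and its semidefinite relaxation~\cite{cghs,dms,ms,fm}, combined with Tsirelson's correspondence~\cite{tsirelson}. Those estimates do not reach the transition. The order $\eps^3n$ of the classical bound is known~\cite{cghs,daude,gkk}. To our knowledge the extensive violation at every $R>1/2$, its attainment by one singlet, and the quantum exponent in Eq.~(\ref{critQ}) are new.

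Two mechanisms control the quantum value. The first limits it from below, through the hyperplane rounding of Refs.~\cite{gw,chtw}. After purification and dilation, any quantum strategy consists of a state $\psi$ and observables $\hat X_i,\hat Y_j$ with eigenvalues $\pm1$. Regard $\bm u_i=\hat X_i\psi$ and $\bm v_j=\hat Y_j\psi$ as real unit vectors, so that $\langle X_iY_j\rangle=\bm u_i\cdot\bm v_j$. Each probability in Eq.~(\ref{L}) equals $\sin^2(\theta/2)$, where $\theta$ is the angle between $\bm u_i$ and $-\bm v_j$, or between $\bm u_j$ and $\bm v_j$. Replace every vector by the sign of its projection on a common random direction. This is a local model, in which the same event has probability $\theta/\pi\le\sin(\theta/2)$. Now keep only the 2-core, which remains after repeatedly deleting vertices of degree at most one. It has the same frustration as the graph. If it has $m_c$ edges, its terms in $L$ have total weight $2m_c$. Equation~(\ref{bell}) and the Cauchy-Schwarz inequality give $F\le(2m_cL)^{1/2}$, so
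\begin{equation}
Q\ge\frac{F^2}{2m_c}.
\label{round}
\end{equation}

The second mechanism is the gradual rotation used for chained inequalities~\cite{chain}. Take a graph built from a multigraph $K$, the kernel, by replacing each edge $e$ with a path of $\ell_e$ edges and attaching trees. Given signs $\sigma_v$ on the vertices of $K$, call $e=uv$ frustrated if $\sigma_u\sigma_v\ne(-1)^{\ell_e}$. The best extension of $\sigma$ has one bad edge on each frustrated path and no others. So $F$ is the minimum over $\sigma$ of the number of frustrated edges of $K$, and it depends on the lengths only through their parities. For the singlet we use coplanar vectors, at angle $0$ or $\pi$ on the kernel according to $\sigma$. We advance the angle by $\pi$ per step along trees and unfrustrated paths, and by $\pi+\pi/\ell_e$ along frustrated paths. The angles then match at the ends of every path, and for any $\sigma$
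\begin{equation}
q\le\sum_{e\ {\rm frustrated}}h(\ell_e),\qquad h(\ell)=\ell\sin^2\frac{\pi}{2\ell}.
\label{rotate}
\end{equation}
Here $h(1)=h(2)=1$, $h(3)=3/4$ and $h(\ell)\le\pi^2/(4\ell)$. In particular $h(\ell)\le3/4$ for all $\ell\ge3$.

To apply these bounds we use the structure theorems of Refs.~\cite{dklp,dlp} for the binomial graph $G(n,p)$ with $p=d/n$. They hold for fixed $d>1$, and for $\eps\to0^+$ with $\eps^3n\to\infty$. Let $\mu<1$ solve $\mu e^{-\mu}=de^{-d}$. Draw a Gaussian $\Lambda$ with mean $d-\mu$ and variance $1/n$ in the first case, or $1/(\eps n)$ in the second. Draw $n$ independent Poisson($\Lambda$) variables $D_v$, conditioned on the sum of those with $D_v\ge3$ being even. On the vertices with $D_v\ge3$, form a random multigraph $K$ with degrees $D_v$ by the configuration model, that is, by pairing half-edges uniformly. Replace its edges by paths of independent lengths with
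\begin{equation}
P(\ell_e=\ell)=(1-\mu)\mu^{\ell-1},\qquad\ell\ge1,
\label{geom}
\end{equation}
and attach an independent Poisson($\mu$) Galton-Watson tree to every vertex. The theorems state that any property holding w.h.p.\ in this model holds w.h.p.\ for the largest component of $G(n,p)$. The definitions of $F$ and $q$ apply unchanged to multigraphs.

We begin with Eqs.~(\ref{critF}) and~(\ref{critQ}). Write $U\simeq V$ if $U/V=1+O(\eps)+o(1)$ w.h.p. Then $1-\mu\simeq\eps$ and $\Lambda\simeq2\eps$. A variable $D_v$ equals $3$ with probability $\simeq4\eps^3/3$, and larger values contribute $O(\eps^4)$ to each moment. The parity condition has probability bounded away from zero. Chebyshev's inequality therefore gives $\sum_{v\in K}D_v^k\simeq3^k(4/3)\eps^3n$ for $k=0,1,2,3$. If $K$ has $N$ vertices and $M$ edges, then
\begin{equation}
N\simeq\tfrac43\eps^3n,\quad M\simeq2\eps^3n,\quad m_c=\sum_e\ell_e\simeq2\eps^2n.
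\end{equation}
The largest component thus has $r=M-N+1\simeq\frac23\eps^3n$.

For the lower bound on $F$ we follow the counting argument of Ref.~\cite{gkk}. Fix $K$ and $\sigma$. The edges are frustrated independently, each with probability at least $\mu/(1+\mu)$. By the Chernoff bound, at most $0.061M$ of them are frustrated with probability at most $e^{-IM}$. Here $I$ is the relative entropy of a Bernoulli($0.061$) variable with respect to a Bernoulli($\mu/(1+\mu)$) variable, and $I\to0.4634\ldots$ as $\mu\to1$. There are $2^N\le2^{2M/3}\le e^{0.4621M}$ choices of $\sigma$. Hence for small $\eps$, w.h.p.\ $F\ge0.061M\simeq0.122\,\eps^3n$. Inserting this and $m_c\simeq2\eps^2n$ in Eq.~(\ref{round}) gives $Q\ge0.0036\,\eps^4n$.

For the upper bound on $q$ we must keep the frustration away from short paths, since averaging $1/\ell$ over Eq.~(\ref{geom}) would cost an extra factor $\ln(1/\eps)$. Set the loops of $K$ aside and order the other edges by increasing length, breaking ties arbitrarily. As in Bor\r{u}vka's spanning tree algorithm, let each vertex select its first edge. The selected edges form a forest, because the last edge of a cycle is selected by neither of its ends. So we can choose $\sigma$ with no selected edge frustrated. An unselected edge has an earlier edge at each of its two ends. Equation~(\ref{rotate}) now gives
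\begin{align}
q&\le\frac{\pi^2}{4}\Big(\frac Z2+\sum_{{\rm loops}\ e}\frac1{\ell_e}\Big),\label{forest}\\
Z&=\sum_{v\in K}\ \sum_{\{e,e'\}\ {\rm at}\ v}\frac1{\max(\ell_e,\ell_{e'})},\nonumber
\end{align}
where the inner sum is over pairs of distinct non-loop edges at $v$.

Condition on $K$, and write each term of $Z$ as $(1-\mu)\zeta$. Since $P(\ell_e\le t)\le(1-\mu)t$, we have $P(\zeta\ge t)\le t^{-2}$. Thus $\zeta$ has mean at most $2$, and its excess over $\tau=M^{1/4}$ has mean at most $1/\tau$. There are $O(M)$ terms, so by Markov's inequality the total excess is $o(M)$ w.h.p. Terms with no common edge are independent. The number of ordered pairs of terms with a common edge is at most
\begin{equation*}
\sum_{e=uv}(D_u+D_v)^2\le2\sum_{v\in K}D_v^3=O(M).
\end{equation*}
The sum of the truncated variables $\min(\zeta,\tau)$ therefore has variance $O(M\tau^2)=o(M^2)$. It follows that w.h.p.
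\begin{equation}
Z\le(1-\mu)\Big[2\sum_{v\in K}\binom{D_v}{2}+o(M)\Big]\simeq8\eps^4n .
\end{equation}
Given the degrees, the mean number of loops is $\sum_{v\in K}\binom{D_v}2/(2M-1)=O(1)$. So w.h.p.\ there are at most $M^{1/4}$ loops, and by a union bound all are longer than $M^{-1/2}/(1-\mu)$. Their sum in Eq.~(\ref{forest}) is at most $(1-\mu)M^{3/4}=o(\eps^4n)$. Hence $q$ is at most a quantity $\simeq\pi^2\eps^4n$, and $\pi^2<10$.

To pass to $G(n,m)$, let $\eps_\pm=\eps(1\pm\eta)$, with $\eta=\eps$ for fixed $\eps$ and $\eta=n^{-1/12}$ for $\eps\to0$. Since $\eta\eps n\gg\sqrt n$, we can couple the graphs so that w.h.p.\ $G_-\subset G(n,m)\subset G_+$, where $G_\pm$ are binomial with $p=(1+\eps_\pm)/n$. The largest components $H_\pm$ of $G_\pm$ have $\simeq2\eps n$ vertices and all others have $o(\eps n)$~\cite{jlr}. Every component of $G(n,m)$ at least as large as $H_-$ lies in $H_+$, which has room for only one of them. So $H_-\subset H\subset H_+$. Monotonicity and the slack in our constants now prove Eqs.~(\ref{critF}) and~(\ref{critQ}) for small enough $\eps_0$, which we take below $0.002$.

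For fixed $\eps\le\eps_0$, the other components have total cycle rank $o(n)$~\cite{jlr}. Each has $F\ge q$, so w.h.p.
\begin{equation}
0.1\,\eps^3n\le F-q\le\Delta\le r\le\eps^3n,
\label{small}
\end{equation}
which is Eq.~(\ref{main}) in this range. Since $r$ is monotone and $\eps$ can be arbitrarily small, we also get $\Delta\le r=o(n)$ for $R\le1/2$. For $R<1/2$, w.h.p.\ every component has at most one cycle, and the number of odd cycles is asymptotically Poisson with mean~\cite{jlr}
\begin{equation*}
\sum_{k=3,5,\ldots}\frac{d^k}{2k}=\frac14\ln\frac{1+d}{1-d}-\frac d2 .
\end{equation*}
Without an odd cycle $F=Q=0$. A component with one odd cycle has $F=1$ and $q\le3/4$ by Eq.~(\ref{rotate}). This proves Eq.~(\ref{sub}).

Next let $\eps\ge\eps_0$ be fixed. We do not know the optimal classical assignment here, but we can improve on it anyway. In the model, reveal $K$ and the parities of all the lengths, and choose an optimal $\sigma$ from this information alone. It has exactly $F$ frustrated edges. Their lengths are still independent, and by Eq.~(\ref{geom}) each is at least $3$ with probability $\mu^2$, whichever its parity. Every such edge saves at least $1/4$ in Eq.~(\ref{rotate}). Therefore $4(F-q)$ is at least a binomial variable with parameters $F$ and $\mu^2$, and w.h.p.
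\begin{equation}
F<\sqrt n\quad\text{or}\quad F-q\ge\mu^2F/5 .
\end{equation}
This property passes to the largest component of $G(n,d/n)$. Under the monotone coupling that component contains w.h.p.\ the giant component at mean degree $1+\eps_0$, so it has $F\ge0.12\,\eps_0^3n$. For fixed $d$, the graphs $G(n,d/n)$ and $G(n,m)$ can be coupled to differ in $o(n)$ edges, which changes $F$, $q$ and $Q$ by $o(n)$. We obtain w.h.p.
\begin{equation}
0.02\,\mu^2\eps_0^3n\le F-q\le\Delta\le m/2 .
\label{middle}
\end{equation}
As $\mu$ is bounded away from zero for bounded $d$, this gives Eq.~(\ref{main}) on any interval $\eps_0\le\eps\le\eps_1$.

It remains to treat large fixed $d$, where we adapt known techniques. For a given assignment of signs, the number of edges with opposite signs is hypergeometric with mean at most $m/2+O(1)$. By Hoeffding's inequality it exceeds $m/2+0.417\,n\sqrt d$ with probability at most $e^{-0.695n}$ for large $n$. A union bound over the $2^n$ assignments gives, as in Ref.~\cite{cghs}, w.h.p.
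\begin{equation}
F\ge m/2-0.417\,n\sqrt d .
\label{first}
\end{equation}
For the singlet we take the Gaussian waves of Refs.~\cite{ms,fm} and normalize them in three dimensions, as in Ref.~\cite{bov}. With independent standard Gaussian vectors $\bm\xi_j\in\mathbb R^3$, set
\begin{equation}
\bm S_i=\sum_{t=0}^{200}\frac{(-1)^t}{d^{t/2}}\sum_{j:\,{\rm dist}(i,j)=t}\bm\xi_j,\qquad\bm s_i=\frac{\bm S_i}{|\bm S_i|}.
\end{equation}
Let $\rho$ be the correlation coefficient of corresponding components of $\bm S_i$ and $\bm S_j$. Expanding the odd function $\bm\xi/|\bm\xi|$ in Hermite polynomials gives $\langle\bm s_i\cdot\bm s_j\rangle=\sum_{k\ \rm odd}w_k\rho^k$, with $w_k\ge0$ and $w_1=\langle|\bm\xi|\rangle^2/3=8/(3\pi)$. So $\langle\bm s_i\cdot\bm s_j\rangle\le8\rho/(3\pi)$ whenever $\rho\le0$.

In the local limit, a typical edge $ij$ joins two independent Poisson($d$) trees with generation sizes $\alpha_t$ and $\beta_t$. With $\alpha_{-1}=\beta_{-1}=0$ we find
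\begin{equation}
\rho=-\frac{1}{\sqrt{dV_iV_j}}\sum_{t=0}^{199}\frac{\alpha_t+\beta_t}{d^t},
\end{equation}
where $V_i=\sum_{t=0}^{200}d^{-t}(\alpha_t+\beta_{t-1})$ and $V_j$ has $\alpha$ and $\beta$ exchanged. As $d\to\infty$, both $\alpha_t/d^t$ and $\beta_t/d^t$ tend to one in probability, so $\sqrt d\,|\rho|\to400/201$. By Fatou's lemma the mean of $\sqrt d\,|\rho|$ has at least this lower limit. The minimum $q$ is at most the average over the $\bm\xi_j$, and $\frac14\cdot\frac8{3\pi}\cdot\frac{400}{201}>0.4222$. Hence for all large $d$, w.h.p.\ $q\le m/2-0.422\,n\sqrt d$. With Eq.~(\ref{first}),
\begin{equation}
F-q\ge0.005\,n\sqrt d .
\label{largelow}
\end{equation}

For the matching upper bound we use Grothendieck's inequality, as in Ref.~\cite{gv}. Work in $G(n,d/n)$ with $d\ge1$, let $m$ be its number of edges, and let $W$ be its adjacency matrix minus its mean. For sign vectors $x,y$, the form $x^TWy$ is a sum of independent centered terms bounded by $2$, with total variance at most $2nd$. By Bernstein's inequality it exceeds $4n\sqrt d$ with probability at most $e^{-12n/7}$. So w.h.p.\ $x^TWy\le4n\sqrt d$ for all $4^n$ pairs. Taking $x=(1,\ldots,1)$ gives $\sum_j|d(j)-d|\le4n\sqrt d+d$. Since the real Grothendieck constant is less than $2$, we also get $\sum_{i,j}W_{ij}\bm u_i\cdot\bm v_j\ge-8n\sqrt d$ for all unit vectors. Put $\delta_j=1-\bm u_j\cdot\bm v_j\in[0,2]$. The averages $\bar{\bm u},\bar{\bm v}$ over the vertices satisfy
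\begin{equation*}
\bar{\bm u}\cdot\bar{\bm v}\ge-\tfrac14|\bar{\bm u}-\bar{\bm v}|^2\ge-\frac1{2n}\sum_j\delta_j .
\end{equation*}
Therefore every quantum strategy has
\begin{align}
4L&=2m+\sum_{(i,j)}\bm u_i\cdot\bm v_j+\sum_jd(j)\delta_j\nonumber\\
&\ge2m-8n\sqrt d-d+\sum_j\Big[d(j)-\frac d2\Big]\delta_j\nonumber\\
&\ge2m-16n\sqrt d-3d .
\end{align}
Using $F\le m/2$ and the coupling with $G(n,m)$, we get $\Delta\le5n\sqrt d$ w.h.p. Together with Eqs.~(\ref{small}), (\ref{middle}) and~(\ref{largelow}), this completes the proof of Eq.~(\ref{main}).

The threshold is a property of the graph and not of our choice of inequality. Allow any finite number of outcomes per setting. Consider any statistics of Wigner's type, meaning that equal settings give equal outcomes and that each edge carries one joint distribution, whose marginals depend only on the respective vertices. Following Vorob'ev~\cite{vorobev}, sample outcomes along a rooted spanning forest, each conditionally on its parent. This is a local model that reproduces the joint distributions on all but $r$ edges. Hence any Bell inequality for such statistics that sums one score in $[0,1]$ per edge is violated by at most $r$. Since $r=o(n)$ for $R\le1/2$ and $r\le\eps^3n$ for small $\eps$, neither the threshold nor the exponent $3$ can be improved in this class.

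Our bounds have two physical consequences. If the singlet is replaced by white noise with probability $\nu$, then $L$ becomes $(1-\nu)q+\nu m$, and the violation survives for $\nu<(F-q)/m$. So every fixed $R>1/2$ tolerates an amount of noise independent of the graph size. Moreover, suppose that the optimal singlet statistics on $H$ are written as a mixture in which a local model has weight $\kappa$. Then $q(H)\ge\kappa F(H)$, as in Ref.~\cite{bkp}, and Eqs.~(\ref{critF}) and~(\ref{critQ}) give $\kappa\le84\eps$. The correlations thus become fully nonlocal as the transition is approached from above. The ratio $F(H)/Q(H)$ is of order $1/\eps$, and reaches $n^{1/3-o(1)}$ just outside the critical window.

A toy model shows where the exponents come from. Take $M$ disjoint rings of odd length $\ell$. Each ring forces one classical error, so $F=M$, while Eqs.~(\ref{round}) and~(\ref{rotate}) give
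\begin{equation}
\frac{M}{2\ell}\le Q\le q\le\frac{\pi^2M}{4\ell}.
\end{equation}
The giant component has of order $\eps^3n$ independent cycles, made of paths whose typical length is $1/\eps$. Inserting these values for $M$ and $\ell$ reproduces both exponents. The derivation above shows that this picture survives the coupling of the paths through the kernel and the presence of short paths.

In summary, the degree statistic of Ref.~\cite{ka} is a product of Poisson probabilities and has no transition at $R=2$. A valid Bell inequality on the same graphs is violated extensively if and only if $R>1/2$, and we have found the order of the violation at every such density. The graph alone cannot produce it, but one singlet is enough. The classical and quantum bounds on the giant component vanish at the transition with exponents $3$ and $4$. We have not determined their exact prefactors, or the behavior inside the critical window $|\eps|=O(n^{-1/3})$.

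\end{document}
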